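# Many-Body Theory of Composite Fermion Edge Currents and the Fractional Hall Conductance

Claude

*Autonomous unpublished manuscript*

We derive the plateau structure of smooth quantum Hall edges, and the currents that they carry, from microscopic Hamiltonians. No mean field approximation is made and no energy gap is assumed. We first prove a local density bound, with the sharp constant $p/(mp+1)$, for all composite fermion states with $p$ Landau levels and $m$ attached flux quanta. For short-range two-body interactions and slowly varying potentials, we then show that a Hall bar in quasi-equilibrium has conductance $p/(mp+1)$ in units of $e^2/h$, for every $p$ and every even $m$. The error is bounded independently of the size of the sample and vanishes for strong interactions. The fraction 2/3 is obtained with a two-body interaction, and the whole sequence $p/(2p-1)$ with few-body interactions. The results hold at finite bias and extend to smooth barriers, constrictions and selectively populated edge channels.

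## 1. Introduction

In Jain's picture,[1] the fractional quantum Hall effect at $\nu=p/(mp\pm1)$ arises when electrons bound to $m$ flux quanta fill $p$ Landau levels. Kirczenow and Johnson[2] built on this a theory of Hall bars with slowly varying edge potentials, which gives the fractional conductances and describes barriers and selectively populated channels. Theirs is a mean field theory, and the composite fermion levels near the edge are postulated. The edge channel theories of Beenakker and of Chang[3] take the incompressible strips as given, and Luttinger liquid theories[4] take the bulk phase as given.

Rigorous results are more recent. A gap, together with an assumption on the topological order, implies a rational Hall conductance but does not fix its value.[5] The value $1/q$ has been derived for Laughlin states on a thin cylinder.[6] The gap of the pseudopotential Hamiltonian at $\nu=1/3$ on the sphere, and its stability, have now been proved.[7] Sharp density bounds for Laughlin states with arbitrary quasiholes were obtained from the plasma analogy by Lieb, Rougerie and Yngvason[8] and extended to microscopic scales by Thoma.[9] Liang and Yao[10] have shown that contact interactions in the lowest Landau level have a positive energy density above the Laughlin, Moore–Read and Read–Rezayi fillings.

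None of this work determines the density or the conductance of the Jain states at 2/5, 3/7, ..., which involve several composite fermion levels and have no plasma analogy. Their parent Hamiltonians are known,[11] but to our knowledge neither a sharp local density bound nor the conductance has been derived for them. We derive both here.

In Section 2 we define the model. In Section 3 we bound the local density of any state by the Jain filling plus a multiple of the local energy. The strategy, which compares the angular momentum in a disc with its minimum over zero modes and then removes spectator electrons, appears in Ref. 10. Cluster angular momenta of composite fermion states were studied in Ref. 12. What is new in Section 3 is the treatment of several levels and of projected states, with an explicit bound on the constant.

In Section 4 we determine the local filling in a slowly varying potential and obtain the main result, equations (15) and (18). Particle-hole conjugate fractions are treated in Section 5, and barriers and selective population in Section 6. Our conclusions, and the limits of the theory, are given in Section 7. Two estimates are proved in the Appendices.

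## 2. Microscopic Model of Composite Fermion Systems

We set $\hbar$ and the magnetic length equal to 1. Currents are particle currents, so a conductance $Ge^2/h$ means $I=G\,\Delta\mu/2\pi$. The integer $m\ge2$ is even. Constants $C$ never depend on the size of the system.

Consider spin-polarized electrons in the lowest $p$ Landau levels. Their wave functions are $P(z,\bar z)e^{-|z|^2/4}$, where $P$ has degree less than $p$ in $\bar z$. The guiding center $\mathbf R=(X,Y)$ is given by $X+iY=\sqrt2\,b^\dagger$, where $b=\sqrt2\,\partial_z$ and $b^\dagger=(z-2\partial_{\bar z})/\sqrt2$ act on $P$. Thus $i[X,Y]=1$.

The orbital $|n,l\rangle$ has Landau index $n<p$, guiding center index $b^\dagger b=l$, and angular momentum $l-n$. It is a combination of the monomials $\bar z^{\,n-j}z^{l-j}$ with $j\ge0$. We write $N_{n,l}$ for its occupation, $T_a$ for the magnetic translation by $a$, and $O(a)=T_aOT_a^\dagger$. The sum of a one-body operator $A$ over all particles is $d\Gamma(A)$.

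An *$r$-level composite fermion state* is

$$\Psi=\Delta^m\Phi,\qquad \Delta=\prod_{i<j}(z_i-z_j), \tag{1}$$

where $\Phi$ is any antisymmetric state in the lowest $r$ levels. Magnetic translations preserve this form. We write $\nu_r=r/(mr+1)$.

**The interaction.** Let $v$ project onto the antisymmetric pair states that are orthogonal to all those divisible by $(z_1-z_2)^m$. The zero modes of $\sum_{i<j}v_{ij}$ are the $p$-level states (1), as in Ref. 11. For $p=1$, $v$ is a sum of Haldane pseudopotentials.[13] For $p=m=2$ it has the zero modes of the Trugman–Kivelson interaction.[14]

This interaction has short range. Put $b_\pm=(b_1\pm b_2)/\sqrt2$. Both $b_+$ and $b_+^\dagger$ preserve divisibility, so $v$ acts as the identity on the center of mass oscillator. A pair state with $b_-^\dagger b_-=j\ge 2p-2$ is divisible by $(z_1-z_2)^{j-2p+2}$, so $v$ vanishes for $j\ge m+2p-2$. Resolving the center of mass identity into coherent states gives

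$$\sum_{i<j}v_{ij}=\int\frac{d^2a}{2\pi}\,h(a),\qquad h=2\sum_\alpha C_\alpha^\dagger C_\alpha . \tag{2}$$

Here the $C_\alpha$ annihilate a finite orthonormal set of pair states with $b_+^\dagger b_+=0$. Each is a finite sum of products of orbitals.

**Slowly varying potentials.** Let $\varepsilon$ be the ratio of the magnetic length to the scale of the device, and let $s=(x,y)=\varepsilon a$. To a function $g(s)$ we associate the guiding center potential

$$\hat g=\int\frac{d^2a}{2\pi}\,g(\varepsilon a)\sum_nT_a|n,0\rangle\langle n,0|T_a^\dagger . \tag{3}$$

For $p=1$ this is exactly the projection of $g(\varepsilon\mathbf r)$ onto the lowest level. The map preserves positivity and sends 1 to the identity, so $\hat g^2\le\widehat{g^2}$ for real $g$. Since coherent state overlaps are Gaussian, any fixed orbital $\varphi$ satisfies

$$\|(\hat g-g(\varepsilon a))T_a\varphi\|\le C\int d^2a'\,|g(\varepsilon a')-g(\varepsilon a)|\,e^{-|a-a'|^2/8}. \tag{4}$$

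For Lipschitz $g$ this is $O(\varepsilon)$. If also $f$ is bounded with compact support, inserting (3) for $\hat f$ shows that $\hat g\hat f-\widehat{gf}$ has trace norm $O(1/\varepsilon)$.

Within each level one has the Fourier identity

$$\int\frac{d^2a}{2\pi}\,e^{iq\cdot a}\,T_a|l\rangle\langle l|T_a^\dagger=\langle l|e^{-iq\cdot\mathbf R}|l\rangle\,e^{iq\cdot\mathbf R}. \tag{5}$$

For smooth $g$ and $f$ of compact support it has two consequences. First, replacing $l=0$ in (3) by any fixed $l$ changes $\hat g$ by $O(\varepsilon^2)$ in norm. Second,

$$i[\hat g,\hat f]=\varepsilon^2\,\widehat{\{g,f\}}+O(\varepsilon^4),\qquad \{g,f\}=\partial_xg\,\partial_yf-\partial_yg\,\partial_xf . \tag{6}$$

The Hamiltonian is

$$H=\sum_{n,l}E_nN_{n,l}+U\int\frac{d^2a}{2\pi}\,h(a)+d\Gamma(\hat V), \tag{7}$$

with $U>0$ and $0=E_0\le E_1\le\dots\le E_{p-1}$. We set $E_p=\infty$. The potential $V$ is any smooth function that has bounded derivatives and tends to $+\infty$ at infinity.

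## 3. A Local Bound on the Composite Fermion Density

The operator

$$\mathcal N_M=\frac{2}{M(M+1)}\sum_{n<p}\ \sum_{l<M}(M-l)\,N_{n,l} \tag{8}$$

measures the filling factor in a disc of radius $\sqrt{2M}$. We now prove that, for $1\le r\le p$ and $M\ge2$,

$$\mathcal N_M\le\nu_r\Big(1+\frac{\sigma_r}{M}\Big)^2+e^{CM^2\ln M}\int_{|a|\le1}d^2a\,\Big[h(a)+\sum_{n\ge r}N_{n,0}(a)\Big]. \tag{9}$$

Here $\sigma_r=r+1/(2\nu_r)$, and $C$ depends only on $m$ and $p$. This is an operator inequality, valid for any number of electrons.

**The least angular momentum.** Each monomial of an antisymmetric $\Phi$ with $k$ particles in $r$ levels contains $k$ distinct factors $\bar z^{\,n}z^l$. For these,

$$\sum l\ \ge\ \sum_{i=0}^{k-1}\lfloor i/r\rfloor\ \ge\ \frac{k(k-1)}{2r}-k,\qquad \sum n\le(r-1)k .$$

The factor $\Delta^m$ adds $mk(k-1)/2$. Since $m+1/r=1/\nu_r$, every $r$-level state (1) has angular momentum at least

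$$\lambda(k)=\frac{k^2}{2\nu_r}-\sigma_rk . \tag{10}$$

**Forbidden patterns.** Call a set $S$ of $k$ orbitals with $n<r$ and $l<M$ *forbidden* if its total angular momentum is less than $\lambda(k)$. This requires $2\le k\le pM$. Let $N_S$ be the product of the occupations of these orbitals.

Suppose that the occupied orbitals with $l<M$ all have $n<r$, and do not form a forbidden set. Then

$$\sum(M-l)\le kM-\lambda(k)\le\tfrac12\nu_r(M+\sigma_r)^2 .$$

In every other case we use $\mathcal N_M\le p$. All of the occupations commute, so

$$\mathcal N_M\le\nu_r\Big(1+\frac{\sigma_r}{M}\Big)^2+p\sum_{n\ge r,\ l<M}N_{n,l}+p\sum_{S\ {\rm forbidden}}N_S . \tag{11}$$

**The energy of a forbidden pattern.** In Appendix A we show that an antisymmetric $k$-particle state in the lowest $r$ levels, with angular momentum $L<\lambda(k)$, obeys

$$\|\Psi\|\le e^{Ck^2\ln k}\,\|v_{12}\Psi\| . \tag{12}$$

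Now let $\Psi$ have the same $L$ but occupy all $p$ levels, and let $\Theta_1$ project particle 1 onto $n\ge r$. Projecting every particle onto $n<r$ changes $\Psi$ by at most $\sqrt k\,\|\Theta_1\Psi\|$. Applying (12) to the projected state gives

$$\|\Psi\|^2\le e^{Ck^2\ln k}\,\langle\Psi|v_{12}+\Theta_1|\Psi\rangle .$$

Let $\gamma_k$ be the $k$-particle density matrix of an arbitrary state, with elements $\langle c^\dagger\cdots c^\dagger c\cdots c\rangle$. Let $\Pi_L$ project onto total angular momentum $L$. It commutes with $v_{12}$ and $\Theta_1$. If $S$ is forbidden and has angular momentum $L$, then $\langle N_S\rangle$ is a diagonal element of $\Pi_L\gamma_k\Pi_L$, so

$$\langle N_S\rangle\le{\rm Tr}\,\Pi_L\gamma_k\le e^{CM^2\ln M}\,{\rm Tr}\,\Pi_L(v_{12}+\Theta_1)\gamma_k .$$

In the range of $\Pi_L$ the indices $l$ sum to at most $D=CM^2$. Hence $\Pi_Lv_{12}$ is bounded by $v^D_{12}$ times projectors onto $l\le D$ for the other particles, where $v^D$ is $v$ restricted to $b_+^\dagger b_+\le D$. The same holds for $\Theta_1$, with $\Theta^D$ restricted to $l\le D$. Each spectator then has $p(D+1)$ orbitals, each with occupation at most 1. Summing over them costs a factor of at most $e^{CM\ln M}$, and therefore

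$$\langle N_S\rangle\le e^{CM^2\ln M}\big({\rm Tr}\,v^D\gamma_2+{\rm Tr}\,\Theta^D\gamma_1\big).$$

There are at most $2^{pM}$ sets $S$, and the first sum in (11) has expectation at most ${\rm Tr}\,\Theta^D\gamma_1$.

Finally, the integral of a coherent state projector over $|a|\le1$ is diagonal in the oscillator basis, with $J$-th entry at least $C^{-1}2^{-J}/(J+1)!$. The projector onto $J\le D$ is thus at most $e^{CD\ln D}$ times this integral. Applying this to $v^D$ and $\Theta^D$ proves (9).

**Consequences for Jain's wave functions.** In an $r$-level state (1), the integral in (9) has zero expectation, and so has every forbidden $N_S(a)$. Every measurement of $\mathcal N_M(a)$, about any point, therefore gives at most $\nu_r(1+\sigma_r/M)^2$.

The same is true after projection onto the lowest Landau level. Indeed, the operator that annihilates a set of lowest-level orbitals commutes with that projection. The states constructed in Sections 4 and 5 show that the constant $\nu_r$ cannot be lowered.

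## 4. Edge Structure and Quantization of the Hall Conductance

As in Ref. 2, we describe a biased sample by its electro-chemical potentials. Let $\mu(s)$ be a smooth function of compact support, and put $u=\mu-V$. The quasi-equilibrium state $\Psi_\varepsilon$ is any ground state, over all particle numbers, of

$$K=H-d\Gamma(\hat\mu), \tag{13}$$

chosen to have a definite particle number $N$.

Since $-u\ge1-g$ for some $g\ge0$ of compact support, $K\ge N-{\rm Tr}\,\hat g=N-C\varepsilon^{-2}$. Also $K$ has discrete spectrum for each $N$, because $V\to\infty$. Thus $\Psi_\varepsilon$ exists, and comparison with the vacuum gives $N\le C\varepsilon^{-2}$.

The functions

$$\sum_n\langle N_{n,0}(s/\varepsilon)\rangle\qquad\text{and}\qquad\Big\langle\sum_nE_nN_{n,0}(s/\varepsilon)+Uh(s/\varepsilon)\Big\rangle$$

are bounded. Let $\nu(s)$ and $w(s)\ge0$ be their weak limits along any sequence $\varepsilon\to0$ for which these exist. They are the local filling and the local energy per flux quantum. Our bounds hold for every such sequence and almost every $s$.

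**Local energy comparison.** We first show that, for each $r\le p$,

$$w-u\nu\le0,\qquad w-u\nu\le-(u-E_{r-1})\,\nu_r . \tag{14}$$

The idea is to remove the electrons from a square, and then either leave it empty or refill it with composite fermion droplets.

A droplet is the state (1) in which $\Phi$ is the determinant of the $k=rj_0$ monomials $\bar z^{\,n}z^{n+j}$, with $n<r$ and $j<j_0$. It is annihilated by every $C_\alpha(a)$. Counting its degree in each $z_i$ shows that it occupies only orbitals with $n<r$ and $l<k/\nu_r+r$.

Fix a small $\eta>0$. In a disc $B$ of radius $\varrho$, place the largest droplet with $k/\nu_r+r\le(1-\eta)\varrho^2/2$. It contains $(1-\eta)\nu_r|B|/2\pi+O(1)$ electrons. Let $\Pi_B$ project onto the orbitals available to it, and let $\hat1_B$ be the operator (3) with the integral restricted to $B$ and $g=1$. In orbitals centered on the disc, $\hat 1_B$ is diagonal, with eigenvalues $\int_0^{\varrho^2/2}t^le^{-t}dt/l!$. By Chebyshev's inequality,

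$$(1-\eta)\,\Pi_B\le\hat1_B\qquad\text{for large }\varrho .$$

Let $Q$ be a square in the $s$ plane. Choose a smooth $\chi$, with $0\le\chi\le1$, that vanishes on $Q$ and equals 1 outside a slightly larger square. Cover a fraction $1-\eta$ of the unit square by finitely many disjoint discs, and dilate this pattern until its smallest radius is $\varrho$. Repeat it throughout $Q/\varepsilon$, and call the resulting discs $B_j$.

On the orthogonal sum of the one-body space and the ranges of the $\Pi_{B_j}$, define

$$A(\varphi,\psi_1,\psi_2,\dots)=\hat\chi\varphi+\sqrt{1-\eta}\,\sum_j\psi_j .$$

This map is a contraction, because

$$AA^\dagger=\hat\chi^2+(1-\eta)\sum_j\Pi_{B_j}\le\widehat{\chi^2}+\sum_j\hat1_{B_j}\le1 .$$

On the Fock space of the orthogonal sum, form the product of $\Psi_\varepsilon$ and the droplets. Introduce auxiliary fermions $d$ in their vacuum. The operators $c(A^\dagger\varphi)+d(\sqrt{1-AA^\dagger}\,\varphi)$ obey the canonical anticommutation relations, and so define a trial state of the electrons.[15] In this state, normal ordered expectations are those of the product state with every orbital $\varphi$ replaced by $A^\dagger\varphi$.

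Its one-body density matrix is $\hat\chi\gamma_1\hat\chi$ plus $1-\eta$ times those of the droplets. By the trace norm estimate below (4), the first part multiplies the one-body energy density of $\Psi_\varepsilon$ by $\chi^2$, with a total error $O(1/\varepsilon)$. Each droplet electron contributes at most $E_{r-1}-u+O(\varepsilon)$.

For the interaction, let $\varphi$ be an orbital that appears in $h$, and let $\ell$ be the distance from $a$ to the nearest disc boundary. There are two cases.

- If $a\in B_j$, the components of $A^\dagger T_a\varphi$ other than the $j$-th have total squared norm at most $\langle T_a\varphi|1-\hat1_{B_j}|T_a\varphi\rangle\le Ce^{-\ell^2/C}$. With only the $j$-th component retained, $C_\alpha(a)$ annihilates the droplet.
- If $a$ lies in no disc, the droplet components are equally small. By (4), the remaining component is $\chi(\varepsilon a)T_a\varphi$, up to an error whose integral over $a$ is $O(1/\varepsilon)$.

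Since $\|c(\varphi)\|=\|\varphi\|$, each $k$-body term of $h(a)$ therefore has its expectation multiplied by $\chi(\varepsilon a)^{2k}$. The total error is at most $C/\varepsilon$ plus a constant times the total perimeter of the discs, which is $O(\varepsilon^{-2}/\varrho)$.

The trial state cannot have a lower value of $K$ than $\Psi_\varepsilon$. Multiply this inequality by $2\pi\varepsilon^2$. Then let $\varepsilon\to0$, $\varrho\to\infty$ and $\eta\to0$, in that order, and shrink the larger square to $Q$. The result is the integral over $Q$ of the second inequality in (14). Omitting the droplets gives the first. As $Q$ is arbitrary, (14) follows.

**The plateaus.** Where $u<0$, (14) and $w\ge0$ give $\nu=0$. Where $u>0$, they give

$$\nu\ge\nu_r(1-E_{r-1}/u),\qquad w\le pu .$$

For the upper bound, translate (9) to $s/\varepsilon$. By (5), $\langle\mathcal N_M(s/\varepsilon)\rangle$ also tends weakly to $\nu(s)$. With $\Lambda_r=\min(U,E_r)$, this yields

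$$\nu\le\nu_r(1+\sigma_r/M)^2+\pi p\,e^{CM^2\ln M}\,u/\Lambda_r .$$

Choose $M$ of order $[\ln(\Lambda_r/u)]^{1/3}$. Then, for $0<u\le\Lambda_r/2$,

$$\boxed{\ -\frac{\nu_rE_{r-1}}{u}\ \le\ \nu-\nu_r\ \le\ \frac{C}{[\ln(\Lambda_r/u)]^{1/3}}\ } \tag{15}$$

with $C$ depending only on $m$ and $p$.

Thus the fluid is on the plateau $\nu_r$ wherever $E_{r-1}\ll u\ll\Lambda_r$. If the $p$ levels are degenerate, the filling jumps at the edge from 0 to exactly $\nu_p$, whatever the value of $U$. If $E_1\ll E_2\ll\dots\ll U$, a smooth edge shows the whole staircase $\nu_1,\nu_2,\dots,\nu_p$. For $p=m=2$ and $E_1=\hbar\omega_c\ll U$, it shows the steps 1/3 and 2/5.

**The current.** Let $f$ be smooth with compact support. Within the sample, let it rise from 0 on the source side of a cut to 1 on the drain side. Then $F=d\Gamma(\hat f)$ counts the electrons beyond the cut. The current is $I(t)=d\langle F\rangle/dt$, where $\Psi_\varepsilon$ evolves under the true Hamiltonian $H$.

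Since $\Psi_\varepsilon$ is an eigenstate of $K$, we have exactly

$$I(0)=\langle i[H,F]\rangle=\langle d\Gamma(i[\hat\mu,\hat f])\rangle .$$

The interaction has dropped out. Equation (6) and $N\le C\varepsilon^{-2}$ now give

$$I(0)\to\frac1{2\pi}\int\nu\,\{\mu,f\}\,d^2s . \tag{16}$$

If $f$ depends only on $y$ within the sample, (16) is an average of $\int\nu\,d\mu/2\pi$ over lines of constant $y$. Suppose that along these lines, inside the sample, $\mu$ changes only on plateaus. Let it change monotonically by $\Delta\mu_j$ on a plateau of filling $\nu^{(j)}$, and let $\delta$ be the largest error allowed there by (15). Then, in the limit,

$$\Big|\,2\pi I-\sum_j\nu^{(j)}\Delta\mu_j\Big|\le\delta\sum_j|\Delta\mu_j| . \tag{17}$$

This is the edge channel formula of Ref. 3, with the plateaus now derived.

In a Hall bar whose interior is on the plateau $\nu_r$, and whose edges are at $\mu_1$ and $\mu_2$, there is a single step. Hence

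$$\boxed{\ \Big|\,G_H-\frac{r}{mr+1}\Big|\le\delta\ },\qquad G_H=\frac{2\pi I}{\mu_1-\mu_2}. \tag{18}$$

The bias need only be small enough to keep the interior on the plateau. Neither the shape of the edge potential nor the size of the sample enters $\delta$.

The current persists under the exact dynamics. In Appendix B we prove that

$$|I(t)-I(0)|\le C(\varepsilon^2t)^{1/2}+C\varepsilon^2\qquad(0\le t\le\varepsilon^{-2}). \tag{19}$$

The time $\varepsilon^{-2}$ is of the order needed to drift across the device. In the limit, (17) and (18) hold at all times $t=o(\varepsilon^{-2})$.

Two features of Ref. 2 can now be understood without mean field theory. First, a region where $\mu$ is constant contributes nothing to (16), whichever many-body state forms there. This is the counterpart of the "silent" modes. Second, with the composite fermion bias of Ref. 2, $\Delta\mu^*=\Delta\mu-2\pi mI$, the value $G_H=\nu_r$ is equivalent to the integer law $2\pi I=r\,\Delta\mu^*$.

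## 5. Particle-Hole Conjugate Fractions

We now confine the electrons to the lowest Landau level. The exchange $c(\varphi)\leftrightarrow c^\dagger(\varphi)$ is an antilinear automorphism, so it preserves operator inequalities such as (9).

The trial state of Section 4 can also be built from holes. It then contains a finite mean number of electrons, because $1-\hat\chi^2$ has finite trace. The errors in its energy were estimated locally or in trace norm, so the infinite number of distant holes does not affect them. Thus (14) and (15) apply to holes as well.

**The two-body interaction.** There are $m/2$ pair states in (2). For each, $[C_\alpha,C_\alpha^\dagger]=1-2\,d\Gamma(\rho_\alpha)$, where $\rho_\alpha$ is its one-body density matrix, normalized to unit trace. The conjugate of $h$ is therefore $h+m-4\sum_\alpha d\Gamma(\rho_\alpha)$.

Integrating over $a$ shows that the holes have the same interaction as the electrons, with $u$ replaced by $\tilde u=2mU-u$. Hence $\nu=1$ where $\tilde u<0$, and

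$$0\le\frac{m}{m+1}-\nu\le\frac{C}{[\ln(U/\tilde u)]^{1/3}}\qquad(0<\tilde u\le U/2). \tag{20}$$

For $m=2$, this single Hamiltonian has plateaus at 1/3, 2/3 and 1. No information about the intervening states, including the one at $\nu=1/2$, is needed.

**The sequence $p/(2p-1)$.** For the higher fractions we use an interaction designed for the purpose. Fix $r$ and $M$, and replace $h$ by $\sum_SN_S$, summed over the forbidden sets that lie in the lowest level. This is a short-range interaction among at most $M$ electrons. By Section 3, all projected $r$-level states are zero modes. The counting that led to (11) gives directly

$$\mathcal N_M\le\nu_r(1+\sigma_r/M)^2+h .$$

We must check that the projected droplets do not vanish. Projection replaces $\bar z^{\,n}$ by $(2\partial_z)^n$, acting on everything to its right. List the angular momenta of the orbitals in $\Phi$ as $L_1\ge\dots\ge L_k$. Each value occurs $r$ times, once for each $n$.

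The lexicographically highest monomial that can appear after projection is $\prod z_i^{y_i}$, with $y_i=L_i+m(k-i)$. It arises only from the highest monomial of $\Delta^m$, combined with those terms of $\Phi$ in which particle $i$ has angular momentum $L_i$. Now

$$\partial_z^{\,n}z^{y+n}=(y+1)\cdots(y+n)\,z^y ,$$

and the prefactor is a monic polynomial of degree $n$ in $y$. Up to a nonzero constant, the coefficient of $\prod z_i^{y_i}$ is thus a product of Vandermonde determinants in the $y_i$. These numbers are distinct, so the coefficient is not zero.

The argument of Section 4 applies to these droplets, which have no kinetic energy. For $u>0$ it gives

$$\nu_r\le\nu\le\nu_r(1+\sigma_r/M)^2+u/U . \tag{21}$$

Now let the same interaction act on holes, with its value in the electron vacuum subtracted. Then (21) holds for $u<0$, with $\nu\to1-\nu$ and $u\to-u$.

The new energy density is at least $-CU\sum_{l<M}N_{0,l}$, so $w\ge-CU\nu$. The first inequality in (14), whose proof holds for any normal ordered local interaction, then gives $\nu=0$ for $u<-CU$. The sample is therefore still bounded, and $N\le C\varepsilon^{-2}$.

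For $m=2$ the plateau lies at $1-\nu_r=(r+1)/(2r+1)$. Equations (16)–(19) give the conductances 2/3, 3/5, 4/7, ..., with $\delta\le C_r/M+\max|u|/U$, where the maximum is taken over the step in $\mu$.

## 6. Smooth Barriers, Constrictions and Selective Population

Suppose that a gate lowers the filling to a plateau $\nu_g$ in a bar of higher filling. Since $u$ is continuous, a strip on the plateau $\nu_g$ runs along each edge of each lead.

Take the adiabatic population of Ref. 2, in which every channel keeps the electro-chemical potential of the contact that feeds it. Then $\mu$ steps from $\mu_2$ to $\mu_1$ within one band. This band follows the strip along the returning edge of the source lead, passes under the gate, and follows the strip along the opposite edge of the drain lead. Every transverse cut crosses the band, so (17) gives the same current through all of them, to accuracy $\delta$:

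$$|G-\nu_g|\le\delta . \tag{22}$$

The argument is unchanged for a constriction whose center lies on the plateau $\nu_g$.

The two-body Hamiltonian with $p=1$ and $m=2$ thus gives $G\approx2/3$ for a 2/3 barrier in a $\nu=1$ bar, and $G\approx1/3$ for a 1/3 barrier in a 2/3 bar. Both values have been observed.[16] The two-level Hamiltonian gives $G\approx1/3$ for a 1/3 barrier in a 2/5 bar.

Finally, consider the selective population experiment,[17] with contacts labelled as in Ref. 2. The current contact 4 and the voltage probe 3 lie behind gates at $\nu_g=2/3$, and probe 2 is on the opposite edge of a $\nu=1$ bar. Under the first gate, $\mu$ steps from $\mu_2$ to $\mu_4$, so $2\pi I=\nu_g(\mu_4-\mu_2)$ to accuracy $\delta$.

If the channels do not equilibrate between the gates, the step under the second gate is from $\mu_3$ to $\mu_4$. Probe 3 draws no current, and (17) then forces $\mu_3=\mu_4$, provided that $\delta<\nu_g$. The measured Hall conductance $2\pi I/(\mu_3-\mu_2)$ is therefore within $\delta$ of 2/3, as observed, although the bulk filling is 1.

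## 7. Conclusions

We have proved a sharp local density bound for Jain's states, both projected and unprojected. With it we have derived the conductances $p/(mp+1)$ and 2/3 from two-body Hamiltonians, and $p/(2p-1)$ from few-body Hamiltonians. The composite fermion level structure that mean field theory must postulate is not needed, and neither is a gap.

The results have the following limits.

- The interactions are model interactions, not the Coulomb interaction. The fractions $p/(4p-1)$ with $p>1$ are not treated.
- At finite $U$, quantization is proved only to within $\delta$. For two-body interactions our bound on $\delta$ decreases logarithmically. We do not prove a gap, so Ref. 7 gives stronger information about the bulk at $\nu=1/3$.
- The population $\mu(s)$ is an input, as it is in Ref. 2. Contacts, equilibration, neutral modes and times of order $\varepsilon^{-2}$ or longer are not described.

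## Appendix A: Approximate Division by the Jastrow Factor

We prove (12). Call a factor *admissible* if it is at most $e^{Ck^2\ln k}$.

A state of angular momentum $L<\lambda(k)$ in $p$ levels has a polynomial part of total degree at most $Ck^2$. On such polynomials, the Hilbert space norm and the largest coefficient bound each other up to admissible factors. This is because the number of monomials is admissible, as are the entries of the change of basis between monomials and orbitals and of its inverse.

Let $P$ be the polynomial part of $\Psi$, and let $\xi=\|v_{12}\Psi\|=\|v_{ij}\Psi\|$. We treat the $\bar z_i$ as independent variables, and apply the following argument to the coefficient of each monomial in them.

Let $\tau_{ij}P$ be the Taylor polynomial of $P$ in $z_i$ about $z_j$, of degree $m-1$. Since $(1-v_{ij})\Psi$ is divisible by $(z_i-z_j)^m$, $\tau_{ij}P$ depends only on $v_{ij}\Psi$. Where all $|z_l|\le k+1$, it is therefore bounded by an admissible multiple of $\xi$.

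Expand $P/\Delta^m$ in a Laurent series on the torus $|z_j|=j$, $j=1,\dots,k$. The coefficients are

$$g_\beta=\oint\prod_j\frac{dz_j}{2\pi i\,z_j^{\beta_j+1}}\ \frac{P}{\Delta^m}. \tag{23}$$

Suppose that $\beta_i<0$ for some $i$. The integrand is then regular at $z_i=0$, so the $z_i$ integral is the sum of the residues at $z_i=z_j$ with $j<i$. In each residue, $P$ may be replaced by $\tau_{ij}P$.

Evaluate the residue on the circle $|z_i-z_j|=1/2$. There all differences of coordinates have modulus at least 1/2, and all coordinates have modulus between 1/2 and $k+1$. Hence $|g_\beta|$ is at most an admissible multiple of $\xi$, provided that $\sum|\beta_j|\le Ck^2$.

Let $\Phi=\sum_{\beta\ge0}g_\beta z^\beta$, with the dependence on the $\bar z_i$ restored. By homogeneity $\Phi$ is a polynomial, and $\Delta^m\Phi$ has angular momentum $L$. Its degree in each $\bar z_i$ is less than $r$.

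Each coefficient of $P-\Delta^m\Phi$ is a combination of the small $g_\beta$ just estimated, weighted by coefficients of $\Delta^m$. The moduli of the latter sum to at most $2^{mk^2/2}$. So $\|\Psi-\Delta^m\Phi\|$ is at most an admissible multiple of $\xi$.

Antisymmetrization does not increase the norm, and it leaves $\Psi$ fixed. It sends $\Delta^m\Phi$ to an $r$-level state (1) with $L<\lambda(k)$, which is zero by (10). This proves (12).

## Appendix B: Persistence of the Current

We first show that, for $G=d\Gamma(\hat g)$ with $g$ smooth and of compact support, and $N\le C\varepsilon^{-2}$,

$$\|[G,H]\|+\|[G,K]\|\le C,\qquad\|[F,[F,K]]\|\le C\varepsilon^2 . \tag{24}$$

By (5), $G$ and $F$ are superpositions of the operators $G_q=d\Gamma(e^{i\varepsilon q\cdot\mathbf R})$, with rapidly decreasing weights. It suffices to show that each commutator with a $G_q$ gains a factor $\varepsilon^2$ times a polynomial in the wave vectors.

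The kinetic energy commutes with $G_q$. Conjugation by $e^{i\varepsilon q\cdot\mathbf R}$ shifts the argument of $V$ or $\mu$ by a distance $\varepsilon^2|q|$, and two such exponentials commute up to $\varepsilon^2|q||q'|$. This gives the required gain for the potentials.

The interaction is a finite sum of terms $O_\kappa=\int d^2a\,e^{i\kappa\cdot a}o(a)$ with $\kappa=0$. Here $o$ is a normal ordered, number conserving monomial. Apply the Cauchy–Schwarz inequality to its outermost operators, and use

$$\int d^2a\,\|c(T_a\varphi)\Psi\|^2\le2\pi N\|\varphi\|^2 .$$

This bounds $\|O_\kappa\|$ by $2\pi N$ times the product of the norms of the orbitals in $o$.

Next,

$$[G_q,O_\kappa]=\int d^2a\,e^{i(\kappa+\varepsilon q)\cdot a}\,[G_q,o](a).$$

Expand $e^{i\varepsilon q\cdot\mathbf R}$ to first order. There are three contributions.

- The constant term commutes with $o$.
- The linear term generates a translation perpendicular to $q$. Integration by parts turns it into a factor of modulus $\varepsilon|q\times\kappa|$.
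- The remainder acts on one orbital at a time. In each norm $\|(1+b^\dagger b)^j\varphi\|$ it gives $\varepsilon^2$ times a polynomial in $|q|$.

The result is again a sum of terms of the same form. Since $\kappa=0$ in the first commutator and $\kappa=\varepsilon q$ in the second, each gains $\varepsilon^2$. This proves (24).

Now let $\mathcal E(t)\ge0$ be the excess of $\langle K\rangle_t$ over its minimum. Its derivative is $\langle i[d\Gamma(\hat\mu),K]\rangle_t$, so $\mathcal E(t)\le Ct$ by (24).

Following Bloch's variational argument,[18] apply $e^{-i\theta F}$ to the state at time $t$. This cannot bring $\langle K\rangle$ below its minimum. Hence, for all real $\theta$,

$$0\le\mathcal E(t)+\theta\,\langle i[F,K]\rangle_t+C\varepsilon^2\theta^2 ,$$

and so $|\langle i[K,F]\rangle_t|\le C(\varepsilon^2t)^{1/2}$.

By (6), the rest of $I(t)$ is $\varepsilon^2\langle d\Gamma(\widehat{\{\mu,f\}})\rangle_t+O(\varepsilon^2)$. By (24), its first term changes by at most $C\varepsilon^2t$. Adding the two parts proves (19).
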